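\documentclass[centertags,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\diag}{diag}

\title{On the monodromy of the middle convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
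\maketitle

\begin{abstract}
A theorem of Dettweiler and Reiter says that, under certain rank
conditions, the additive middle convolution of a Fuchsian system has as
its monodromy the multiplicative middle convolution of the original
monodromy. We give a short proof, based on a count of local solutions and
Liouville's theorem. It needs no irreducibility and allows resonant
residues. We also correct a shift of the parameter in the original
statement, and give a short proof of the cohomological interpretation
of $MC_\lambda$.
\end{abstract}

\section{Introduction}

Let $t_1,\ldots,t_r\in\CC$ be distinct and
$X=\CC\setminus\{t_1,\ldots,t_r\}$. A tuple $\ba=(a_1,\ldots,a_r)$ of
complex $n\times n$ matrices defines the Fuchsian system
\[ D_\ba:\quad Y'=\sum_{i=1}^r\frac{a_i}{x-t_i}\,Y. \]
Continuation along a standard loop around $t_i$ takes a fundamental matrix
$F$ to $FA_i$. This gives a second tuple $\Mon(D_\ba)=(A_1,\ldots,A_r)$.
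It depends transcendentally on $\ba$, and few operations can be followed
explicitly on both tuples.

One such operation is the middle convolution, which Katz \cite{Katz}
introduced in order to classify rigid local systems. Dettweiler and Reiter
\cite{DR00} found two matrix versions of it: $MC_\lambda$ acts on
monodromy tuples and $mc_\nu$ on tuples of residues (see
Section~\ref{defs}). In \cite{DR03}, see also \cite{DR07}, they treat two
problems:

\medskip\noindent
{\bf Problem 1:} Identify $MC_\lambda$ with the sheaf-theoretic operation
of Katz.

\medskip\noindent
{\bf Problem 2:} Show that $\Mon$ takes $mc_\nu$ to $MC_\lambda$.

\medskip
The purpose of this paper is to solve both by simpler means. Let
$E=\{(x,y)\in X^2\mid x\ne y\}$, with projections $p_1,p_2$ to $X$, and
let $q(x,y)=y-x$. Write $j$ for the inclusion of $E$ in $\PP^1\times X$
and $\bar p_2$ for the projection of the latter to $X$. Let $\cL_\lambda$
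be the local system of rank one on $\CC^\times$ with monodromy $\lambda$.
The answer to Problem~1 is \cite[Theorem 1.1]{DR03}:

\begin{thm}\label{coh}
For every local system $\cF$ on $X$ and every
$\lambda\in\CC\setminus\{0,1\}$,
\[ MC_\lambda(\cF)\cong
   R^1(\bar p_2)_*\,j_*(p_1^*\cF\otimes q^*\cL_\lambda). \]
\end{thm}

We prove this in Section~\ref{local}. As in \cite{DR03}, \cite{DW} and
\cite[Section 1.6]{Det} (compare also \cite{Voe}), we let braids act on
cocycles. The computation becomes short if one evaluates cocycles on loops
which commute with the braid in question.

The answer to Problem~2 is the main theorem. Its proof, in
Section~\ref{comp}, does not depend on Theorem~\ref{coh}.

\begin{thm}[Riemann--Hilbert correspondence for $MC_\lambda$]\label{main}
Let $\nu\in\CC\setminus\ZZ$, $\lambda=e^{2\pi\ii\nu}$ and
$\Mon(D_\ba)=(A_1,\ldots,A_r)$. Suppose that
\begin{equation}\label{rank}
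\begin{aligned}
 \rk(a_i)&=\rk(A_i-1)\qquad(i=1,\ldots,r),\\
 \rk(a_1+\cdots+a_r+\nu)&=\rk(\lambda A_1\cdots A_r-1).
\end{aligned}
\end{equation}
Then, for a suitable fundamental matrix of $D_{mc_\nu(\ba)}$,
\[ \Mon(D_{mc_\nu(\ba)})=MC_\lambda(\Mon(D_\ba)). \]
\end{thm}

This differs from \cite[Theorem 1.2]{DR03} in two respects. First, we do
not assume that the monodromy is irreducible or that two of the $A_i$
differ from~$1$. Second, in \cite{DR03} the hypothesis is stated with
$\nu=\mu$ and the conclusion with $\nu=\mu-1$. Read literally, that
statement is false. Theorem~\ref{main} contains both ways of correcting
the shift, and it gives the literal statement in every case in which that
statement is true, see Remark~\ref{shift}.

The proof in \cite{DR03} forms a period matrix $I$ of Euler transforms
along Pochhammer contours, and so do we. The difficulty is to show that
$I$ provides enough solutions. In \cite{DR03} the kernel of $I$ is bounded
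by means of composition series, the theorem of \cite{DR00} that
$MC_\lambda$ preserves irreducibility, and a non-vanishing lemma which
rests on beta integrals and treats logarithmic solutions separately.
Simpson \cite{Sim} and Haraoka \cite{Har} obtain comparison results under
non-resonance conditions.

The work closest to ours is that of Adachi and Hiroe \cite{AH}, see also
\cite{Hir}. They treat hyperplane arrangements in any dimension, and they
already dispense with irreducibility. They prove by logarithmic de Rham
cohomology that $I$ is invertible, and then match the subspaces which
define the two middle convolutions. For this they assume that the $a_i$
and $a_1+\cdots+a_r+\nu$ have no non-zero integer eigenvalues. This is
strictly stronger than \eqref{rank}, under which $I$ may be singular, see
Remark~\ref{resonant}.

The main idea here is to prove only that $I$ is {\em surjective} onto the
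space of the middle convolution, and to use \eqref{rank} directly for this
purpose. A linear form which vanishes on all periods gives a single-valued
solution of an inhomogeneous Fuchsian system. By a dimension count
(Lemma~\ref{remov}), the rank conditions force its singularities to be
removable. So it is constant, and one residue shows that it is zero. This
is an elementary form of the injectivity in Deligne's comparison of de
Rham and singular cohomology \cite{Del}. But the proof uses no comparison
theorem, no cohomology, no local normal forms, and no properties of
$MC_\lambda$ beyond its definition.

\section{Definition of $MC_\lambda$ and $mc_\nu$}\label{defs}

We recall the constructions of \cite{DR00}, normalized as in \cite{DR03}.
Throughout, $V=\CC^n$ consists of column vectors, $\lambda\ne0,1$ and
$\nu\notin\ZZ$. The projector of $V^r$ onto its $k$-th summand is denoted
by $e_k$.

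\subsection{The multiplicative version}

Let $\bA=(A_1,\ldots,A_r)\in\GL(V)^r$. Let $B_k\in\GL(V^r)$ agree with the
identity outside the $k$-th block row, this row being
\[ \bigl(\lambda(A_1-1),\ldots,\lambda(A_{k-1}-1),\ \lambda A_k,\
   A_{k+1}-1,\ldots,A_r-1\bigr). \]
Put $\cK=\bigoplus_i\ker(A_i-1)\subseteq V^r$ and
\[ \cL=\{(A_2\cdots A_rv,\ldots,A_rv,v)^\tr\mid
   v\in\ker(\lambda A_1\cdots A_r-1)\}. \]
The map $B_k-1$ acts on $\cK$ as $(\lambda-1)e_k$. It vanishes on $\cL$,
since the sum in the $k$-th row telescopes. Thus both spaces are
invariant, $\cK\cap\cL=0$, and
\begin{equation}\label{dimM}
 \dim V^r/(\cK+\cL)=\sum_i\rk(A_i-1)+\rk(\lambda A_1\cdots A_r-1)-n.
\end{equation}

\begin{defn}
The {\em convolution} of $\bA$ is $C_\lambda(\bA)=(B_1,\ldots,B_r)$. The
{\em middle convolution} $MC_\lambda(\bA)$ is the tuple
$(\tilde B_1,\ldots,\tilde B_r)$ induced on $V^r/(\cK+\cL)$.
\end{defn}

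\subsection{The additive version}

Let $b_k$ be the endomorphism of $V^r$ whose $k$-th block row is
\[ (a_1,\ldots,a_{k-1},\ a_k+\nu,\ a_{k+1},\ldots,a_r) \]
and whose other rows are zero. Put $\fk=\bigoplus_i\ker(a_i)$ and
\[ \fl=\{(v,\ldots,v)^\tr\mid v\in\ker(a_1+\cdots+a_r+\nu)\}. \]
Then $b_k$ acts on $\fk$ as $\nu e_k$ and vanishes on $\fl$. Hence
$\fk\cap\fl=0$ and
\begin{equation}\label{dimA}
 \dim V^r/(\fk+\fl)=\sum_i\rk(a_i)+\rk(a_1+\cdots+a_r+\nu)-n.
\end{equation}

\begin{defn}
The {\em convolution} of $\ba$ is $c_\nu(\ba)=(b_1,\ldots,b_r)$. The
{\em middle convolution} $mc_\nu(\ba)$ is the tuple induced on
$V^r/(\fk+\fl)$.
\end{defn}

\section{The fibration and its fundamental group}\label{fib}

In a product $gg'$ of loops, $g'$ is traversed first. Analytic
continuation $f\mapsto gf$ is then a left action.

Fix $(x_0,y_0)\in E$. Choose arcs $\ell_1,\ldots,\ell_{r+1}$ from $x_0$ to
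$t_1,\ldots,t_r,y_0$ which meet only in $x_0$ and leave it in clockwise
order. The {\em standard loops} $\alpha_1,\ldots,\alpha_r,\gamma$ follow
these arcs, encircle the end point counterclockwise, and return. They
freely generate the fundamental group $\Pi$ of the fibre
$X\setminus\{y_0\}$ of $p_2$. The product
$\alpha_\infty=\alpha_1\cdots\alpha_r\gamma$ encircles all $r+1$ points.
Monodromy tuples always refer to $\alpha_1,\ldots,\alpha_r$.

After an orientation preserving homeomorphism of the plane, we may picture
$t_1<\cdots<t_r<y_0$ on the real axis, $x_0$ below it, and the $\ell_i$ as
segments. Let $s_k$ be an arc from $y_0$ to $t_k$ which runs just below
the real axis, inside the triangle with vertices $x_0,t_k,y_0$. Let
$\beta_k$ be the loop in $E$ along which $x=x_0$, while $y$ follows $s_k$,
encircles $t_k$ counterclockwise, and returns. Moving the base point along
$\ell_{r+1}$ identifies $p_2(\beta_k)$ with $\alpha_k\in\pi_1(X,x_0)$. So
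monodromy tuples in the variable $y$ can be computed with
$\beta_1,\ldots,\beta_r$.

We need the following form of Artin's pure braid relations, compare
\cite[Chap.~1]{Bir}.

\begin{lemma}\label{braid}
Put $\sigma_k=\alpha_k\gamma$. In $\pi_1(E,(x_0,y_0))$:

{\rm i)} $\beta_k$ commutes with $\alpha_i$ for $i<k$, with $\sigma_k$,
and with $\gamma^{-1}\alpha_i\gamma$ for $i>k$.

{\rm ii)} $\sigma_k\beta_k$ commutes with $\gamma$.
\end{lemma}

\begin{proof}
i) A loop of $x$ and a loop of $y$ with disjoint images define a map of a
torus to $E$, so they commute. It therefore suffices to draw the listed
loops away from $s_k$. For $i<k$, the loop $\alpha_i$ misses $s_k$. The
loop $\sigma_k$ can be drawn around $s_k$. For $i>k$, the loop
$\gamma^{-1}\alpha_i\gamma$ reaches $t_i$ by passing to the right of
$y_0$, then above $y_0$, and then between $s_k$ and the real axis.

ii) The arcs $\ell_k,\ell_{r+1},s_k$ bound a disc. Identify a slightly
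larger open disc, containing no $t_i$ with $i\neq k$, with $\CC$. Do this
preserving orientation and so that $t_k=0$, $s_k=[0,1]$ and
$\ell_{r+1}=[1,2]$. Then $\sigma_k\beta_k$ is the orbit of
$(x_0,y_0)=(2,1)$ under the rotations about $0$. Rotating the whole loop
$\gamma$ gives a map of a torus to $E$, so this orbit commutes
with~$\gamma$.
\end{proof}

Let $\cF$ be a local system on $X$ with monodromy tuple $\bA$. The
monodromy $\rho:\pi_1(E)\to\GL(V)$ of $p_1^*\cF\otimes q^*\cL_\lambda$ is
given by
\begin{equation}\label{rho}
 \rho(\alpha_i)=A_i,\qquad\rho(\gamma)=\lambda,\qquad\rho(\beta_k)=1.
\end{equation}

\section{Middle convolution of local systems}\label{local}

By definition, $MC_\lambda(\cF)$ is the local system on $X$ on which
$\beta_k$ acts by $\tilde B_k$.

We use the general description of parabolic cohomology in families, see
\cite[Proposition 1.1, Lemmas 1.2 and 2.2]{DW}. In our conventions it
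reads as follows. The right hand side of Theorem~\ref{coh} is a local
system. Its stalk $W$ at $y_0$ is the subspace of $H^1(\Pi,V)$ formed by
the classes of those cocycles,
$\delta(gg')=\delta(g)+\rho(g)\delta(g')$, which satisfy
\[ \delta(g)\in\im(\rho(g)-1)\qquad\text{for }
   g=\alpha_1,\ldots,\alpha_r,\gamma,\alpha_\infty. \]
For $\beta\in\pi_1(E)$, the monodromy along $p_2(\beta)$ sends $\delta$ to
the cocycle $g\mapsto\rho(\beta)\delta(\beta^{-1}g\beta)$.

\begin{proof}[Proof of Theorem~\ref{coh}]
Let $Q=\diag(A_1-1,\ldots,A_r-1)$. Let $R$ be the block matrix with
$R_{ik}=\lambda$ for $i\ge k$ and $R_{ik}=1$ for $i<k$. Put
\[ N=\lambda-1+RQ,\qquad N'=\lambda-1+QR, \]
so that $B_k=1+e_kN$. (Such an exchange of two factors is familiar from
the additive theory, compare \cite{Yam}.)

Since $\lambda\ne1$, each class in $H^1(\Pi,V)$ contains exactly one
cocycle with $\delta(\gamma)=0$. Its values $w_i=\delta(\alpha_i)$
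identify $H^1(\Pi,V)$ with $V^r$. By Lemma~\ref{braid},
\[ \delta(\beta_k^{-1}\gamma\beta_k)
   =\delta(\sigma_k\gamma\sigma_k^{-1})=(1-\lambda)w_k. \]
So the normalized cocycle in the class $\beta_k[\delta]$ is
$g\mapsto\delta(\beta_k^{-1}g\beta_k)+(\rho(g)-1)w_k$. Evaluate it on the
loops of Lemma~\ref{braid}~i). One finds that $\beta_k$ adds to $w_i$ the
vector
\[ (A_i-1)w_k,\qquad(\lambda A_k-1)w_k,\qquad\lambda(A_i-1)w_k \]
for $i<k$, $i=k$, $i>k$, respectively. Thus $\beta_k$ acts by $1+N'e_k$.

The map $\Theta=QN=N'Q$ satisfies $\Theta B_k=(1+N'e_k)\Theta$. It remains
to show that $\ker\Theta=\cK+\cL$ and $\im\Theta=W$.

Subtracting consecutive rows of $Nv=0$ gives $v_k=A_{k+1}v_{k+1}$, and the
last row then reads $(\lambda A_1\cdots A_r-1)v_r=0$. So $\ker N=\cL$. On
$\cK=\ker Q$ the map $N$ is the scalar $\lambda-1$. If $\Theta v=0$, then
$Nv\in\cK$ and hence $v-(\lambda-1)^{-1}Nv\in\cL$. This proves
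$\ker\Theta=\cK+\cL$.

Put $A=A_1\cdots A_r$ and
$\tau(w)=\delta(\alpha_\infty)=\sum_iA_1\cdots A_{i-1}w_i$. Then $W$ is
the kernel of the map $\im Q\to V/\im(\lambda A-1)$ induced by $\tau$.
Telescoping sums give
\[ \tau(N'w)=(\lambda A-1)\sum_kw_k,\qquad
   \tau(Q(v,\ldots,v)^\tr)=(A-1)v. \]
By the first identity, $\im\Theta\subseteq W$. By the second, the induced
map is onto, because $A-1$ acts on its target as $\lambda^{-1}-1$. So
$\dim W$ is the number \eqref{dimM}, which is $\dim\im\Theta$.
\end{proof}

\section{The monodromy of $mc_\nu$}\label{comp}

Let $F$ be a fundamental matrix of $D_\ba$ near $x_0$ with
$\alpha_iF=FA_i$, and let $\lambda=e^{2\pi\ii\nu}$. The rank conditions
are not needed in Section~\ref{euler}.

\subsection{The period matrix}\label{euler}

Consider the germs at $(x_0,y_0)$
\[ \Phi=F(x)(y-x)^\nu,\qquad\Omega_k=\frac{\Phi}{x-t_k},\qquad
   \Omega=\begin{pmatrix}\Omega_1\\ \vdots\\ \Omega_r\end{pmatrix}. \]
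For $g\in\pi_1(E)$ one has $g\Phi=\Phi\rho(g)$ and
$g\Omega=\Omega\rho(g)$, with $\rho$ as in \eqref{rho}. For fixed $y$, the
matrix $\Phi$ is a fundamental matrix of the Fuchsian system
\begin{equation}\label{M}
 \partial_xY=MY,\qquad M=\sum_i\frac{a_i}{x-t_i}+\frac{\nu}{x-y}.
\end{equation}

\begin{defn}
The {\em period matrix} is the $nr\times nr$ matrix $I=(I_1,\ldots,I_r)$,
defined for $y$ near $y_0$ by
\[ I_i(y)=\int_{[\gamma,\alpha_i]}\Omega\,dx,\qquad
   [\gamma,\alpha_i]=\gamma^{-1}\alpha_i^{-1}\gamma\alpha_i. \]
\end{defn}

This is the matrix $I^\mu$ of \cite{DR03} for $\mu=\nu+1$.

\begin{lemma}\label{ode}
The columns of $I$ solve $D_{c_\nu(\ba)}$.
\end{lemma}

\begin{proof}
From $y-t_k=(y-x)+(x-t_k)$ and \eqref{M} one gets
\[ (y-t_k)\,\partial_y\Omega_k=\nu\Omega_k+\frac{\nu\Phi}{y-x}
   =\nu\Omega_k+\sum_ia_i\Omega_i-\partial_x\Phi. \]
The last term has integral zero along each $[\gamma,\alpha_i]$, since
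$\rho$ is trivial on these loops. What remains is the $k$-th block row of
$D_{c_\nu(\ba)}$.
\end{proof}

We study $I$ through a single primitive of $\Omega$, the usual
regularization of $\int_y^x\Omega$:
\[ \Psi(x,y)=\frac1{\lambda-1}\int_\gamma\Omega(\xi,y)\,d\xi, \]
where the base point of $\gamma$ is moved from $x_0$ to $x$. This germ
continues along every path in $E$, the contour being dragged along. One
has $\partial_x\Psi=\Omega$, hence $g\Psi-\Psi=\int_g\Omega\,dx$ for
$g\in\Pi$. In particular $\gamma\Psi=\lambda\Psi$.

For $g\in\Pi$, the germs $g\Psi$ and $\Psi\rho(g)$ have the same
$x$-derivative. So
\begin{equation}\label{jump}
 g\Psi=\Psi\rho(g)+P_g,
\end{equation}
where $P_g$ depends on $y$ only and is therefore fixed by $\Pi$. It
follows that
\[ P_{gg'}=P_g\rho(g')+P_{g'},\qquad P_\gamma=0. \]
Write $P_i=P_{\alpha_i}$ and $P=(P_1,\ldots,P_r)$. The two rules give
\begin{equation}\label{values}
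 P_{\sigma_i}=P_{\gamma^{-1}\alpha_i\gamma}=\lambda P_i,\qquad
 P_{\alpha_\infty}=\lambda\sum_iP_iA_{i+1}\cdots A_r,
\end{equation}
and $I_i=P_{[\gamma,\alpha_i]}=(1-\lambda)P_i$. Thus $I=(1-\lambda)P$.

\begin{lemma}\label{mon}
One has $\beta_kI=IB_k$ for $k=1,\ldots,r$.
\end{lemma}

\begin{proof}
The germ $\sigma_k\beta_k\Psi-\Psi\rho(\sigma_k)$ has $x$-derivative zero,
so $\gamma$ fixes it. By Lemma~\ref{braid}~ii), $\gamma$ also multiplies
it by $\lambda$. Hence it vanishes. By \eqref{jump} and \eqref{values}
this says $\sigma_k\beta_k\Psi=\sigma_k\Psi-\lambda P_k$, that is,
\[ \beta_k\Psi=\Psi-\lambda P_k. \]
If $g\in\Pi$ commutes with $\beta_k$, then applying $\beta_k$ to
\eqref{jump} gives
\[ \beta_kP_g=P_g+\lambda P_k(\rho(g)-1). \]
For the loops of Lemma~\ref{braid}~i) this reads, by \eqref{values},
\[ \beta_kP_i=\begin{cases}
     P_i+\lambda P_k(A_i-1),&i<k,\\
     \lambda P_kA_k,&i=k,\\
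     P_i+P_k(A_i-1),&i>k.\end{cases} \]
These are the block columns of $PB_k$.
\end{proof}

\subsection{Removable singularities}

Let $m(z)=\sum_{i\ge0}m_iz^i$ be a square matrix which is holomorphic at
$0$. The first lemma is classical, compare \cite[Chap.~IV]{Hart} and
\cite{HSW}.

\begin{lemma}\label{count}
The system $zY'=mY$ has at least $\dim\ker m_0$ linearly independent
solutions which are holomorphic at $0$.
\end{lemma}

\begin{proof}
Choose $p_0\ge1$ such that $\|(p-m_0)^{-1}\|\le1$ for all integers
$p\ge p_0$. The operator $z\frac{d}{dz}-m$ acts on the finite dimensional
space of vectors of power series modulo $z^{p_0}$. Every element of its
image has constant term in $\im m_0$. So its cokernel, and hence its
kernel, has dimension at least $\dim\ker m_0$.

An element of the kernel extends to a formal solution $\sum Y_pz^p$ by the
recursion $(p-m_0)Y_p=\sum_{i=1}^pm_iY_{p-i}$ for $p\ge p_0$. Choose
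$\varepsilon>0$ with $\sum_{i\ge1}\|m_i\|\varepsilon^i\le1$. Then
$\|Y_p\|\varepsilon^p\le\max_{i<p}\|Y_i\|\varepsilon^i$ for $p\ge p_0$, so
the series converges.
\end{proof}

Call a solution {\em single-valued} if it is holomorphic on a punctured
disc around $0$. The next lemma is the key to the proof.

\begin{lemma}\label{remov}
Let $A$ be the monodromy of $zY'=mY$ around $0$, and suppose that
$\rk(m_0)=\rk(A-1)$.

{\rm i)} Let $f$ be a holomorphic column vector with $f(0)\in\im m_0$.
Then every single-valued solution of $zY'=mY+f$ is holomorphic at $0$.

{\rm ii)} Let $f$ be a holomorphic row vector such that $f(0)$ annihilates
$\ker m_0$. Then every single-valued solution of $zh'=-hm+f$ is
holomorphic at $0$.
\end{lemma}

\begin{proof}
i) Let $d=\dim\ker m_0=\dim\ker(A-1)$, and consider the homogeneous system
\[ z\begin{pmatrix}Y\\ \eta\end{pmatrix}'
   =\begin{pmatrix}m&f\\0&0\end{pmatrix}
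    \begin{pmatrix}Y\\ \eta\end{pmatrix}. \]
In every solution $\eta$ is constant. The single-valued solutions with
$\eta=0$ form a space of dimension $d$, so all single-valued solutions
form a space of dimension at most $d+1$. Since $f(0)\in\im m_0$, the
coefficient matrix at $z=0$ has a kernel of dimension $d+1$. By
Lemma~\ref{count}, the holomorphic solutions form a space of dimension at
least $d+1$. So the two spaces coincide. Now take $\eta=1$.

ii) Apply i) to $-m^\tr$, whose monodromy is $(A^\tr)^{-1}$.
\end{proof}

\subsection{The Riemann--Hilbert correspondence}

Theorem~\ref{main} is contained in the following statement.

\begin{thm}\label{precise}
Assume \eqref{rank}. For $y$ near $y_0$, the period matrix induces an
isomorphism
\[ \tilde I(y):V^r/(\cK+\cL)\longrightarrow V^r/(\fk+\fl). \]
It is a fundamental matrix of $D_{mc_\nu(\ba)}$, and
$\beta_k\tilde I=\tilde I\tilde B_k$ for $k=1,\ldots,r$.
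\end{thm}

\begin{proof}
Fix $y$. Near each of its singular points, write \eqref{M} in the form
$z\,dY/dz=mY$. The local data are
\[ \begin{array}{c|ccc}
   z& x-t_i& x-y& 1/x\\ \hline
   m_0& a_i& \nu& -(a_1+\cdots+a_r+\nu)\\
   \text{monodromy}& A_i& \lambda& (\lambda A_1\cdots A_r)^{-1}
   \end{array} \]
Here $\Phi$ is continued to these points along the arcs $\ell_i$ and along
$\alpha_\infty$. By \eqref{rank}, and since $\nu\ne0$ and $\lambda\ne1$,
Lemma~\ref{remov} applies at all of them.

\medskip
{\em Step 1: $I$ maps $\cK$ to $\fk$ and $\cL$ to $\fl$.}
Let $v\in\ker(A_i-1)$. Then $\Phi v$ is single-valued at $t_i$, hence
holomorphic by Lemma~\ref{remov}~i) with $f=0$. By \eqref{M}, its value
$w$ at $t_i$ lies in $\ker a_i$. The residue theorem gives
\begin{equation}\label{res1}
 P_iv=\int_{\alpha_i}\Omega v\,dx=2\pi\ii\,(0,\ldots,w,\ldots,0)^\tr,
\end{equation}
with $w$ in the $i$-th place. This vector lies in $\fk$.

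Likewise, for $v\in\ker(\lambda A_1\cdots A_r-1)$ the solution $\Phi v$ is
holomorphic at $\infty$, with value $w\in\ker(a_1+\cdots+a_r+\nu)$. By
\eqref{values},
\begin{equation}\label{res2}
 \lambda P\,(A_2\cdots A_rv,\ldots,v)^\tr
 =\int_{\alpha_\infty}\Omega v\,dx=2\pi\ii\,(w,\ldots,w)^\tr,
\end{equation}
which lies in $\fl$. So $\tilde I$ is defined.

\medskip
{\em Step 2: $\tilde I$ is surjective.}
Let $u=(u_1,\ldots,u_r)$ be a row vector which annihilates $\fk+\fl$ and
satisfies $uP(y)=0$. We have to show that $u=0$. By \eqref{jump}, each
generator $g$ of $\Pi$ multiplies both $u\Psi$ and $\Phi$ on the right by
$\rho(g)$. So
\[ h=u\Psi\Phi^{-1} \]
is a single-valued function of $x$ on $X\setminus\{y\}$. It satisfies
\begin{equation}\label{inhom}
 \partial_xh=-hM+\sum_i\frac{u_i}{x-t_i}.
\end{equation}
In the local coordinates above this is $z\,dh/dz=-hm+f$, where $f(0)$
equals $u_i$ at $t_i$, $0$ at $y$, and $-\sum_iu_i$ at $\infty$. In each
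case $f(0)$ annihilates $\ker m_0$, because $u$ annihilates $\fk$ and
$\fl$. By Lemma~\ref{remov}~ii), $h$ is holomorphic on $\PP^1$, hence
constant. The residue of \eqref{inhom} at $x=y$ now gives $\nu h=0$. So
$h=0$, and \eqref{inhom} gives $u=0$.

\medskip
By \eqref{rank}, \eqref{dimM} and \eqref{dimA}, the two quotients have the
same dimension. So $\tilde I$ is an isomorphism. The other assertions
follow from Lemmas~\ref{ode} and~\ref{mon} by passing to the quotients.
\end{proof}

\section{Complements and examples}

\subsection{The full convolution}

The detailed version \cite[Theorem 6.8]{DR03} of the main theorem has
three parts. Part~i) is Lemma~\ref{ode}, and part~iii), with the parameter
corrected, is Theorem~\ref{precise}. Part~ii) is a sufficient condition
for $I$ itself to be invertible. The argument above gives an exact
criterion.

\begin{prop}\label{full}
Without assuming \eqref{rank}, the following are equivalent:

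{\rm a)} The matrix $I(y)$ is invertible.

{\rm b)} At none of the points $t_1,\ldots,t_r,\infty$ does \eqref{M} have
a non-zero holomorphic solution which vanishes at that point.

{\rm c)} None of the matrices $a_1,\ldots,a_r,-(a_1+\cdots+a_r+\nu)$ has a
positive integer eigenvalue.

\noindent If they hold, then $I$ is a fundamental matrix of
$D_{c_\nu(\ba)}$ with monodromy $C_\lambda(\Mon(D_\ba))$.
\end{prop}

\begin{proof}
a)$\Rightarrow$b): Formulas \eqref{res1} and \eqref{res2} hold whenever
$\Phi v$ is holomorphic at the point in question. If $v\ne0$ and $w=0$,
they exhibit a non-zero vector in $\ker I$.

b)$\Rightarrow$c): If a positive integer $p$ is an eigenvalue of $m_0$,
Lemma~\ref{count} gives a holomorphic solution $Y\ne0$ of $zY'=(m-p)Y$.
Then $z^pY$ contradicts b).

c)$\Rightarrow$a): Let $uP(y)=0$, and form $h$ as in Step~2. The vector
$(h,1)$ solves a system with simple poles. By Gronwall's inequality along
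rays it grows at most like a power of $1/|z|$, so $h$ is meromorphic. At a
pole of order $p\ge1$, its leading coefficient would be a left eigenvector
of $m_0$ with eigenvalue $p$. This is excluded by c) and $\nu\notin\ZZ$.
So $h$ is constant, and $u=0$ as before.

The last assertion follows from Lemmas~\ref{ode} and~\ref{mon}.
\end{proof}

Put $G=(y-x)^{-\nu}\Omega$ and $\nu=\mu-1$. The hypothesis of
\cite[Theorem 6.8 ii)]{DR03} is that $Gv$ has a non-zero residue at $t_i$
for all non-zero $v\in\ker(A_i-1)$, and that $x^\nu Gv$ has a non-zero
residue at $\infty$ for all non-zero $v\in\ker(\lambda A_1\cdots A_r-1)$.
A solution $\Phi v$ violating b) would make one of these residues zero. So
that statement follows from Proposition~\ref{full}.

\subsection{The rank conditions}

\begin{rem}\label{shift}
Let $n=1$, $r=2$, $a_1=a_2=1/3$ and $\mu=-2/3$. The monodromy is
irreducible, $A_1=A_2\ne1$, and \eqref{rank} holds with $\nu=\mu$, since
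$a_1+a_2+\mu=0$ and $\lambda A_1A_2=1$. So all hypotheses of
\cite[Theorem 1.2]{DR03} are satisfied. But by \eqref{dimM} and
\eqref{dimA}, $MC_\lambda(\bA)$ has rank $1$ and $mc_{\mu-1}(\ba)$ has
rank $2$. The conclusion printed there therefore fails.

In general, under the hypotheses printed there, Theorem~\ref{main} gives
the conclusion for $mc_\mu$. The conclusion for $mc_{\mu-1}$ holds if and
only if, in addition,
\[ \rk(a_1+\cdots+a_r+\mu-1)=\rk(\lambda A_1\cdots A_r-1). \]
This condition is necessary by \eqref{dimM} and \eqref{dimA}. It is
sufficient by Theorem~\ref{main} with $\nu=\mu-1$.
\end{rem}

\begin{rem}\label{resonant}
A non-zero single-valued solution of $zY'=mY$ is meromorphic, and its
leading coefficient is an eigenvector of $m_0$ whose eigenvalue is the
order of the solution. If $m_0$ has no non-zero integer eigenvalue,
evaluation at $0$ thus embeds the single-valued solutions in $\ker m_0$.
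With Lemma~\ref{count} this gives $\rk(m_0)=\rk(A-1)$. So the spectral
condition of \cite{AH} implies \eqref{rank}.

The converse fails, even for irreducible monodromy. Take $t_1=0$, $t_2=1$,
$\nu=1/2$ and
\[ a_1=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
   a_2=\begin{pmatrix}0&2\\1&0\end{pmatrix}. \]
The eigenvalues of $a_2$ are $\pm\sqrt2$ and those of $a_1+a_2+\nu$ are
$5/2$ and $-1/2$. So \eqref{rank} holds at $1$ and $\infty$. At $0$ the
system $D_\ba$ has no single-valued solution of order zero, because the
equation $(1-a_1)Y_1=-a_2(1,0)^\tr$ is unsolvable. Hence the single-valued
solutions form a line, and $\rk(A_1-1)=1=\rk(a_1)$. The matrices $A_1$ and
$A_1A_2$ are unipotent and $A_2$ has no eigenvalue $1$, so there is no
invariant line. Here $I$ is singular by Proposition~\ref{full}, while
$\tilde I$ is invertible by Theorem~\ref{precise}.
\end{rem}

\end{document}
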